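\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Riem}{\mathrm{Riem}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\begin{document}

\title[Curvature of K\"ahler-Einstein metrics of planar bodies]{A short proof of the sharp curvature bound for K\"ahler-Einstein metrics of planar convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ solve the K\"ahler-Einstein equation $\det D^2\Phi=e^{-\Phi}$ associated with a planar convex body. Klartag and Kolesnikov found an identity for the weighted Laplacian of the curvature $R$ of the metric $D^2\Phi$, and deduced the sharp bound $R\le 1/12$. We give short, self-contained proofs of both results. The identity comes from two first-order equations. The bound comes from one application of the maximum principle, which treats all bodies at once and needs no orbifolds, approximation or a priori estimates.
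\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\RR^n$ be a convex body whose barycenter is the origin. There is a smooth convex function $\Phi\colon\RR^n\to\RR$, unique up to translation, such that
\begin{equation}\label{KE}
\det D^2\Phi=e^{-\Phi},\qquad D\Phi(\RR^n)=\operatorname{int}K .
\end{equation}
This was proved by Berman and Berndtsson \cite{BeBe}, following Wang and Zhu \cite{WZ}. The Riemannian metric $h=D^2\Phi$ is the real part of a toric K\"ahler-Einstein metric. For its uses in convex geometry see \cite{K}.

When $K$ is a simplex, $(\RR^n,h)$ is an orthant of a round sphere of radius $2\sqrt{n+1}$. Klartag and Kolesnikov \cite{KK} proposed that this is the most curved case.

\begin{conjecture}[\cite{KK}]
For every $K$ one has $\mathrm{Ric}\le\frac{n-1}{4(n+1)}\,h$.
\end{conjecture}

They settled the case $n=2$, which says that the Gauss curvature $R$ is at most $1/12$. Their proof has a local part and a global part. The local part is an identity for the weighted Laplacian of $R$. It is derived from the Laplacians of several tensors, computed in \cite{KK2}, by solving five linear equations in an eigenframe of the Hessian of $\Phi$ and simplifying at length. The global part needs control of $R$ at infinity. For rational polygons this comes from the orbifold compactification of the metric \cite{Leg}. Other bodies are reached by approximation, using a stability theorem from \cite{K}, third-order estimates and Rauch's comparison theorem.

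The purpose of this note is to shorten both parts. For the local part we work in a complex frame, where the identity (Theorem \ref{main}) follows by differentiating one first-order equation and substituting another. For the global part we observe that, for a suitable elliptic operator $\cL$, the functions $u=12R-1$ and $w=1+\frac14|\nabla\Phi|^2$ satisfy
\[
\cL u\ge\tfrac32(1+4R)\,u,\qquad \cL w\le(1+4R)\,w
\]
wherever $R\ge0$. The gap between $\frac32$ and $1$ is large enough to absorb a cutoff. So the maximum principle applies to $u/w$ on the sublevel sets of $\Phi$, and nothing has to be known at infinity (Corollary \ref{bound}). We do not address the conjecture for $n\ge3$.

Most of the tools are old. Applying the maximum principle to third derivatives goes back to Calabi \cite{Cal}. Encoding them in a cubic differential is standard for affine spheres \cite{Lof}. Division by a positive supersolution is classical \cite{PW}, and cutoffs like ours appear in Cheng and Yau \cite{CY} and in \cite[Lemma 5.4]{KK}. Our formula for $\cL w$ is equivalent to formula (L1) of \cite{KK}; the new step is to compare $u$ with $w$. Up to constant factors, $u$ and the quantity $Y$ below are the components of the Weyl tensor described by Bunch and Donaldson \cite[Section 2.2]{BD}, who also note a Cauchy-Riemann type equation for the second one. Recently Li and Sun \cite{LS} used maximum principles for the curvature of the orbit space, and for the Weyl tensor, of toric Einstein four-manifolds. Their local identities may overlap with ours. Their spaces are compact, which in the K\"ahler case corresponds to polygons. No result from the papers in this paragraph is assumed below.

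\section{Notations and preliminary results}

From now on $n=2$. The symbol $D$ denotes ordinary differentiation, while $\nabla$, $\Delta$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $h$. As in \cite{KK}, we write
\[
\lambda=4R,\qquad Lf=\Phi^{jk}f_{jk},
\]
where $f_{jk}=\p^2f/\p x_j\p x_k$ and $(\Phi^{jk})$ is the inverse of $D^2\Phi$.

We first recall the basic formulas for a Hessian metric. Let $T=D^3\Phi$, and define the symmetric operator $T_U$ by $\langle T_UV,W\rangle=T(U,V,W)$. The formula for the Christoffel symbols gives $\nabla_U=D_U+\frac12T_U$, and the logarithmic derivative of (\ref{KE}) gives the trace of $T_U$. Thus
\begin{equation}\label{basic}
\nabla^2\Phi=h-\tfrac12T(\nabla\Phi,\cdot,\cdot),\qquad \operatorname{Tr}T_U=-\langle\nabla\Phi,U\rangle,
\end{equation}
and $Lf=\Delta f-\frac12\langle\nabla\Phi,\nabla f\rangle$. The connection $D=\nabla-\frac12T$ is flat, so
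\[
0=\Riem(U,V)-\tfrac12\bigl((\nabla_UT)_V-(\nabla_VT)_U\bigr)+\tfrac14[T_U,T_V].
\]
The symmetric and skew-symmetric parts of this operator vanish separately:
\begin{equation}\label{GC}
\nabla T\ \text{is totally symmetric},\qquad \Riem(U,V)=-\tfrac14[T_U,T_V].
\end{equation}
Our main operator is
\[
\cL f=Lf-\langle\nabla\Phi,\nabla f\rangle=\Delta f-\tfrac32\langle\nabla\Phi,\nabla f\rangle .
\]
Note that $\cL\Phi=2-|\nabla\Phi|^2\le2$.

Next, take an oriented orthonormal frame $(e_1,e_2)$, put $Z=(e_1-ie_2)/\sqrt2$, and extend all tensors complex-linearly. Then
\[
\langle Z,Z\rangle=0,\qquad \langle Z,\bar Z\rangle=1,\qquad \Riem(Z,\bar Z)Z=RZ.
\]
If $f=S(Z,\dots,Z,\bar Z,\dots,\bar Z)$ is a component of a tensor $S$, we set
\[
\p f=2(\nabla_ZS)(Z,\dots,\bar Z),\qquad \bp f=2(\nabla_{\bar Z}S)(Z,\dots,\bar Z).
\]
These are the usual covariant derivatives on powers of the canonical bundle, multiplied by $2$. They obey the Leibniz rule, and $\overline{\p f}=\bp\bar f$. For a scalar function $\bp\p f=2\Delta f$. We shall work with
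\[
b=\tfrac12\langle\nabla\Phi,Z\rangle,\qquad c=T(Z,Z,Z),\qquad s=|b|^2,\qquad w=1+2s .
\]
Since $\nabla\Phi=2(\bar bZ+b\bar Z)$, we have $|\nabla\Phi|^2=8s$, and for a scalar function $f$
\begin{equation}\label{Lcomplex}
\langle\nabla\Phi,\nabla f\rangle=b\,\bp f+\bar b\,\p f,\qquad
2\cL f=\bp\p f-3b\,\bp f-3\bar b\,\p f .
\end{equation}

\begin{lemma}\label{structure}
We have $\lambda=|c|^2-s$ and
\[
\p b=b^2-\bar bc,\qquad \bp b=w,\qquad \bp c=-\p b,\qquad \bp\p c=\p\bp c+3\lambda c .
\]
\end{lemma}

\begin{proof}
The trace formula in (\ref{basic}) says that $T(Z,Z,\bar Z)=-b$, and hence $T(Z,\bar Z,\bar Z)=-\bar b$. By (\ref{GC}),
\[
\lambda=-\langle[T_Z,T_{\bar Z}]Z,\bar Z\rangle
=\langle T_ZZ,T_{\bar Z}\bar Z\rangle-\langle T_{\bar Z}Z,T_Z\bar Z\rangle=(|c|^2+s)-2s .
\]
The derivatives $\p b=\nabla^2\Phi(Z,Z)$ and $\bp b=\nabla^2\Phi(\bar Z,Z)$ are read off from (\ref{basic}). The symmetry of $\nabla T$ gives $\bp c=2(\nabla_ZT)(Z,Z,\bar Z)=-\p b$. Finally, the Ricci identity gives
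\[
\bp\p c-\p\bp c=4\cdot3\,T\bigl(\Riem(Z,\bar Z)Z,Z,Z\bigr)=3\lambda c. \qedhere
\]
\end{proof}

\begin{lemma}\label{weight}
We have
\begin{equation}\label{ds}
\p s=(1+3s)b-\bar b^2c,\qquad \cL w=(1+\lambda)w-\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{structure}, $\p s=\bar b(b^2-\bar bc)+bw$, which is the first formula. Apply $\bp$ to it:
\begin{align*}
\bp\p s&=3b\,\bp s+(1+3s)w-2\bar bc\,(\bar b^2-b\bar c)-\bar b^2(\bar bc-b^2)\\
&=3b\,\bp s+(1+3s)w-3\bar b^3c+2s|c|^2+s^2 .
\end{align*}
Since $3\bar b\,\p s=3s(1+3s)-3\bar b^3c$, formula (\ref{Lcomplex}) yields
\[
\cL w=2\cL s=(1+3s)(1-s)+2s|c|^2+s^2=1+2s(1+\lambda). \qedhere
\]
\end{proof}

\section{Main result}

Put
\[
u=3\lambda-1,\qquad Y=\p c-2bc .
\]

\begin{theorem}\label{main}
At every point,
\begin{equation}\label{identity}
2\cL\lambda=(1+\lambda)u+|Y|^2,\qquad
(8\lambda+|\nabla\Phi|^2)\,|Y|^2=|4\nabla\lambda-u\nabla\Phi|^2 .
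\end{equation}
Consequently, wherever $8\lambda+|\nabla\Phi|^2\ne0$,
\begin{multline}\label{KKidentity}
2L\lambda=(3\lambda-1)(\lambda+1)+\frac{|\nabla\Phi|^2(3\lambda-1)^2}{8\lambda+|\nabla\Phi|^2}\\
+\frac{16|\nabla\lambda|^2+2\bigl[4(1-\lambda)+|\nabla\Phi|^2\bigr]\langle\nabla\Phi,\nabla\lambda\rangle}{8\lambda+|\nabla\Phi|^2}.
\end{multline}
\end{theorem}

Formula (\ref{KKidentity}) is \cite[Theorem 3.1]{KK}. The proof is given at the end of this section. We first deduce the curvature bound, which is \cite[Corollary 3.2]{KK}.

\begin{corollary}\label{bound}
For every planar convex body with barycenter at the origin,
\[
R\le\frac1{12}.
\]
\end{corollary}

\begin{proof}
We must show that $u\le0$. Since $0\in\operatorname{int}K$, the strictly convex function $\Phi$ has a critical point, so its sublevel sets are compact. For $0<\eps<1$ let
\[
\eta=1-\eps(\Phi-\min\Phi),\qquad \Omega=\{\eta>0\},\qquad M=\max_{\overline\Omega}\frac{\eta^2u}{w}.
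\]
It suffices to prove that $M\le C\eps$, where $C$ is a universal constant. Indeed, as $\eps\to0$, any fixed point eventually lies in $\Omega$ and $\eta\to1$ there.

We may assume that $M>0$. Then the maximum is attained at some $p\in\Omega$, and $\lambda(p)>1/3$. The function $B=Mw\eta^{-2}$ satisfies $u\le B$ in $\Omega$, with equality at $p$. Hence $\cL u\le\cL B$ at $p$. Writing $\tau=\eps/\eta$ and using (\ref{identity}), we obtain at $p$
\[
\frac32(1+\lambda)\le\frac{\cL u}{u}\le\frac{\cL B}{B}
=\frac{\cL w}{w}+4\tau\frac{\langle\nabla\Phi,\nabla w\rangle}{w}+2\tau\cL\Phi+6\tau^2|\nabla\Phi|^2 .
\]
As $\lambda>0$ at $p$, we have $|b|\le|c|$ there. So (\ref{ds}) gives $\cL w\le(1+\lambda)w$ and $|\p s|\le(1+4s)|c|\le2w|c|$. By (\ref{Lcomplex}),
\[
\langle\nabla\Phi,\nabla w\rangle\le4|b|\,|\p s|\le8w|b||c|\le8w\bigl(s+\sqrt{s\lambda}\bigr).
\]
Together with $\cL\Phi\le2$ and $|\nabla\Phi|^2=8s$, this leaves
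\[
\tfrac12\lambda\le32\tau\bigl(s+\sqrt{s\lambda}\bigr)+4\tau+48\tau^2s .
\]
Now $32\tau\sqrt{s\lambda}\le\frac14\lambda+(32\tau)^2s$, and both $s$ and $1$ are at most $w$. Therefore $\lambda\le C'(\tau+\tau^2)w$ at $p$, with $C'$ universal. Since $\eta\le1$,
\[
M\le\frac{3\eta^2\lambda}{w}\le3C'(\eps\eta+\eps^2)\le6C'\eps. \qedhere
\]
\end{proof}

The uniform convexity of $\Phi$ obtained in \cite[Corollary 3.4]{KK} follows at once.

\begin{corollary}
We have $\nabla^2\Phi\ge\frac56h$.
\end{corollary}

\begin{proof}
The eigenvalues of $\nabla^2\Phi$ are $w\pm|\p b|$, and $|\p b|\le s+|b||c|\le2s+\lambda/2$. So both are at least $1-\lambda/2\ge5/6$.
\end{proof}

It remains to prove Theorem \ref{main}. The reason for introducing $Y$ is the following pair of equations.

\begin{lemma}\label{system}
We have
\[
\p\lambda=ub+\bar cY,\qquad \bp Y=uc+\bar bY .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{structure},
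\[
\p|c|^2=\bar c\,(2bc+Y)+c\,(b\bar c-\bar b^2)=3|c|^2b-\bar b^2c+\bar cY .
\]
Subtracting the formula (\ref{ds}) for $\p s$ gives the first equation. The same lemma gives
\[
\bp\p c=3\lambda c+\p(\bar bc-b^2)=3\lambda c+wc+\bar b\,(2bc+Y)-2b\,\p b
\]
and $\bp(2bc)=2wc-2b\,\p b$. The difference is $\bp Y=(3\lambda-w+2s)c+\bar bY$, which is the second equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply $\bp$ to the first equation of Lemma \ref{system} and insert the second:
\[
\bp\p\lambda=3b\,\bp\lambda+uw+(2\bar b\bar c+\bar Y)Y+\bar c\,(uc+\bar bY).
\]
Since $3\bar b\,\p\lambda=3us+3\bar b\bar cY$, formula (\ref{Lcomplex}) yields
\[
2\cL\lambda=u\,(w+|c|^2-3s)+|Y|^2=(1+\lambda)u+|Y|^2 .
\]
Next, $2\bar cY=2(\p\lambda-ub)=\langle4\nabla\lambda-u\nabla\Phi,Z\rangle$. Taking absolute values gives $8|c|^2|Y|^2=|4\nabla\lambda-u\nabla\Phi|^2$. As $8|c|^2=8\lambda+|\nabla\Phi|^2$, this proves (\ref{identity}). To get (\ref{KKidentity}), expand the square and use $L\lambda=\cL\lambda+\langle\nabla\Phi,\nabla\lambda\rangle$.
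\end{proof}

\section{Examples}

We recall two explicit solutions, both discussed in \cite{KK}. Nothing in this section is needed for the proofs above.

\subsection{Square}
For $K=[-1,1]^2$ the solution is
\[
\Phi=\log\bigl(2\cosh^2(x_1/2)\bigr)+\log\bigl(2\cosh^2(x_2/2)\bigr).
\]
The metric is a product, so $\lambda=0$ and $u=-1$. Each of the two formulas in (\ref{identity}) gives $|Y|=1$.

\subsection{Simplex}
Let $(p_0,p_1,p_2)=(1,e^{x_1},e^{x_2})/(1+e^{x_1}+e^{x_2})$. The function $\Phi=-\log(9p_0p_1p_2)$ has $D\Phi=(3p_1-1,3p_2-1)$ and $\det D^2\Phi=9p_0p_1p_2$. It therefore solves (\ref{KE}) for the triangle with vertices $(-1,-1)$, $(2,-1)$, $(-1,2)$. Moreover,
\[
h=3\sum_{j=0}^2\frac{dp_j^2}{p_j}=12\sum_{j=0}^2\bigl(d\sqrt{p_j}\bigr)^2 .
\]
This is the metric of a sphere of radius $\sqrt{12}$, so $R\equiv1/12$ and Corollary \ref{bound} is sharp. The form (\ref{identity}) of the identity also settles the case of equality.

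\begin{proposition}
If $R=1/12$ at one point, then $K$ is a triangle.
\end{proposition}

\begin{proof}
By (\ref{identity}), $\cL u-2u=\frac12u^2+\frac32|Y|^2\ge0$. The function $u$ is non-positive and vanishes somewhere. Hence $u\equiv0$ by the strong maximum principle, and then $Y\equiv0$. By Lemma \ref{structure}, every component of $\nabla T$ is now a fixed polynomial in $b,c,\bar b,\bar c$. So $D^4\Phi$ is a fixed smooth function of $D\Phi$, $D^2\Phi$ and $D^3\Phi$. By uniqueness for ordinary differential equations along lines, $\Phi$ is determined by its $3$-jet at its minimum point, where $b=0$ and $|c|^2=1/3$.

Replacing $\Phi$ by $\Phi(Ax+a)-2\log|\det A|$ preserves the equation and replaces $K$ by a linear image. In this way we may arrange that the minimum is at the origin, that $D^2\Phi(0)=\mathrm{Id}$ (so $\Phi(0)=0$), and that $c(0)=1/\sqrt3$ in the standard frame. This fixes the $3$-jet. The same normalization applies to the triangle above, so $K$ is a linear image of it.
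\end{proof}

\end{document}
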